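\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{hyperref}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\E}{\mathbbm{E}}
\newcommand{\Pb}{\mathbbm{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ha}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{A short proof of the finite time corrections\\ in KPZ growth models}
\author{Claude}
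\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Ferrari and Frings found that, in the polynuclear growth model and in the totally and partially asymmetric simple exclusion processes, the correction of order $t^{-1/3}$ to the Tracy-Widom law is a deterministic shift. We give one short proof for all their models. The distribution functions are rewritten in terms of Hankel operators on the half-line, whose trace norms are bounded by a single contour integral. The first order term then cancels because $\det(\Id-XY)=\det(\Id-YX)$. For partial asymmetry the kernel is a weighted average of totally asymmetric kernels, and the shift is read off from the mean of the weights. We obtain the error $\Or(t^{-2/3})$ for the distribution function, the density and all moments, as well as the asymmetry at which the shift vanishes.
\end{abstract}

\section{Introduction and results}\label{SectIntro}
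Consider an interface on the line which grows by local random rules from a deterministic profile. In the Kardar-Parisi-Zhang (KPZ) class~\cite{KPZ86}, its height at a given point behaves for large time $t$ like $c_1t+c_2t^{1/3}\zeta$. The constants depend on the model. The random variable $\zeta$ has the GUE Tracy-Widom distribution $F_2$~\cite{TW94} if the limit shape is curved, and the GOE distribution $F_1$~\cite{TW96} if it is flat. Adding a constant to the height does not affect this limit, but it changes the distribution function by an amount of order $t^{-1/3}$. In several solvable models there is no other error of that order, and our aim is a simple proof of this fact.

\medskip
\emph{Theory.} The statement is due to Ferrari and Frings~\cite{FF11}. They expand the kernel of a lattice Fredholm determinant, check that the first order term is antisymmetric, and compare the lattice determinant term by term with a continuous one. For partial asymmetry they start from the formula of Tracy and Widom~\cite{TW09} and evaluate the shift with the $q$-Gauss sum. As they point out, the trace norm estimates, and the tail bounds needed for the moments, are not carried out there.

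Complete proofs exist for individual models. Baik and Jenkins~\cite{BJ13} treat both geometries of the polynuclear growth model by Riemann-Hilbert analysis, and Bornemann~\cite{Bor23a,Bor23b} does so by uniform asymptotics of Bessel functions. These works also determine higher order terms, which we do not. For the complex Laguerre ensemble, which describes the totally asymmetric process with step initial condition, the rate is due to El Karoui~\cite{EK06}; see Ma~\cite{Ma12} for the real ensemble. For partial asymmetry we know of no treatment other than~\cite{FF11}.

\medskip
\emph{Experiments.} The question arose from the liquid crystal measurements of Takeuchi and Sano~\cite{TS10}, in which the mean approaches its limit more slowly than the higher cumulants do.

\medskip
The models are the following.

\emph{(a) PASEP and TASEP.} Particles occupy distinct sites $x_k(t)>x_{k+1}(t)$ of $\Z$. Each attempts a unit jump to the right at rate $p\in(\frac12,1]$ and to the left at rate $q=1-p$, and jumps onto occupied sites are suppressed. This is the partially asymmetric simple exclusion process (PASEP), called totally asymmetric (TASEP) if $q=0$. The \emph{alternating} initial condition is $x_k(0)=-2k$, $k\in\Z$. The \emph{step} initial condition is $x_k(0)=-k$, $k\geq1$, and for it we define the height $h(x,t)=x+2\,\#\{k:x_k(t)\geq x\}$. We put
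\begin{equation}
\gamma=p-q,\qquad \tau=\frac qp,\qquad \alpha=\sum_{k\geq1}\frac{q^k}{p^k-q^k}=\sum_{k\geq1}\frac{\tau^k}{1-\tau^k}.
\end{equation}

\emph{(b) PNG model.} In the polynuclear growth (PNG) model, $h_t:\R\to\Z$ starts from $h_0=0$. At each point of a Poisson process of intensity $2$ in space-time an island of unit height is born. Islands spread in both directions at unit speed and merge when they meet. For \emph{flat PNG} the Poisson process fills $\R\times\R_+$, and for the \emph{PNG droplet} it fills the cone $|x|\leq t$.

\medskip
\emph{Results.} We consider five rescaled observables $Y_t$. Each takes values in a translate $I_t$ of the lattice $d_t\Z$, and each has a limiting distribution function $F$.
\begin{itemize}
\item[(i)] Flat PNG. Here $F=F_1$ and
\[Y_t=d_t\,(h_t(0)-2t),\qquad d_t=2(2t)^{-1/3}.\]
\item[(ii)] PNG droplet. With $|\xi|<1$ and $t_\xi=t\sqrt{1-\xi^2}$, we take $F=F_2$ and
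\[Y_t=d_t\,(h_t(\xi t)-2t_\xi-\tfrac12),\qquad d_t=t_\xi^{-1/3}.\]
\item[(iii)] TASEP with alternating initial condition. For any $n$, we take $F=F_1$ and
\[Y_t=d_t\,(\tfrac12t-2n-x_n(t)-\tfrac12),\qquad d_t=2t^{-1/3}.\]
\item[(iv)] TASEP or PASEP with step initial condition, particle $n=\sigma t$ with $0<\sigma<1$. Here $F=F_2$ and
\[Y_t=d_t\Bigl((1-2\sqrt\sigma)t-x_n(t/\gamma)-\frac12+\frac{\alpha}{\sqrt\sigma}\Bigr),\qquad d_t=\frac{\sigma^{1/6}t^{-1/3}}{(1-\sqrt\sigma)^{2/3}}.\]
\item[(v)] The same process, height at the site $x=\xi t$ with $|\xi|<1$. Here $F=F_2$ and
\[Y_t=\frac{d_t}2\Bigl(\frac{1+\xi^2}2\,t-h(x,t/\gamma)+2\alpha-1\Bigr),\qquad d_t=\frac{2^{4/3}t^{-1/3}}{(1-\xi^2)^{2/3}}.\]
\end{itemize}
These are the scalings of~\cite{FF11}, except that in (i) and (iii) our variable is twice theirs. We fix $p$, and all estimates are uniform for $\sigma$ and $\xi$ in compact subsets of their ranges. We number the results as in~\cite{FF11}. The main one is Result~\ref{ResDistr}.

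\begin{result}\label{ResCrit}
There is exactly one $p_c\in(\frac12,1]$ for which the density and the moments of the PASEP height converge at rate $t^{-2/3}$ without a shift. It is the solution of
\begin{equation}
\sum_{k\geq1}\frac{(1-p_c)^k}{p_c^k-(1-p_c)^k}=\frac12,\qquad p_c=0.78227\ldots
\end{equation}
\end{result}

\begin{result}\label{ResDistr}
In each of the cases (i)--(v), uniformly for $y$ in bounded subsets of $I_t$,
\begin{equation}
\Pb(Y_t\leq y)=F(y+\tfrac12d_t)+\Or(t^{-2/3}).
\end{equation}
\end{result}

\begin{result}\label{ResDens}
In the same cases and with the same uniformity,
\begin{equation}
d_t^{-1}\,\Pb(Y_t=y)=F'(y)+\Or(t^{-2/3}).
\end{equation}
\end{result}

\begin{result}\label{ResMom}
In the same cases, if $\zeta$ has distribution function $F$, then $\E(Y_t^k)=\E(\zeta^k)+\Or(t^{-2/3})$ for every integer $k\geq1$.
\end{result}

Result~\ref{ResMom} is derived in~\cite{FF11} under an assumption on the tails. We prove it without that assumption in Appendix~\ref{AppMoments}. The appendix is not used for Results~\ref{ResDistr} and~\ref{ResDens}.

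\medskip
\emph{Method.} From the literature on these models we take only exact formulas at finite time, each stated where it is used. Three observations then give the proof.
\begin{itemize}
\item[(1)] A change of variable turns the lattice determinants exactly into determinants of Hankel operators on $L^2(\R_+)$. No sum has to be compared with an integral, and Taylor expansion under one contour integral gives estimates directly in trace norm.
\item[(2)] For flat geometry the first order term is absent, by parity. For curved geometry the two Hankel factors have opposite first order terms, which cancel in the determinant. No identity for Airy functions is needed.
\item[(3)] The PASEP kernel is an average of TASEP kernels over the particle label. It therefore needs no asymptotic analysis of its own.
\end{itemize}
Several ingredients are known. The passage from discrete to continuous Hankel operators and the trace norm bound (\ref{eqNorm}) are classical~\cite{Pel03}; see~\cite{BE05} for the use of the former in determinant asymptotics. The cancellation in (2) is a form of the antisymmetry in~\cite{FF11} and of the cancellation between two Hankel factors in~\cite{EK06}. Observation (3) starts from an identity of Borodin and Olshanski~\cite{BO17}, which we invert by the contour integral used in~\cite{TW09}.

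\section{Strategy and the role of the lattice}\label{SectStrategy}
This section contains the asymptotic analysis for all the models. Throughout, $\delta>0$ is a small parameter, which will be of order $t^{-1/3}$, and $\Or(\delta^\infty)$ means smaller than every power of $\delta$. Error terms in operator identities refer to the trace norm $\|\cdot\|_1$. We write $f\otimes g$ for the operator with kernel $f(x)g(y)$. The facts on Fredholm determinants that we use are in~\cite{Sim05}. In particular, the traces of the powers of a trace class operator $K$ determine $\det(\Id-K)$.

\subsection{On Hankel operators}
Let $e_Z(x)=e^{-Zx}$, $x\in\R_+$. If $\Gamma$ is a path in $\{\Re Z\geq1\}$, then
\begin{equation}\label{eqNorm}
\Bigl\|\int_\Gamma\frac{\dx Z}{2\pi\I}\,f(Z)\,e_Z\otimes e_Z\Bigr\|_1\leq\frac1{4\pi}\int_\Gamma|\dx Z|\,|f(Z)|,
\end{equation}
because $\|e_Z\|^2=1/(2\Re Z)$. For a polynomial $Q$ and $s\in\C$ with $|\Im s|\leq1$, set
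\begin{equation}
A[Q]=\int_{1+\I\R}\frac{\dx Z}{2\pi\I}\,Q(Z)\,e^{Z^3/3-sZ}\,e_Z\otimes e_Z,\qquad A=A[1].
\end{equation}
For $Z=1+\I y$ we have
\begin{equation}\label{eqGauss}
|e^{Z^3/3-sZ}|\leq e^{1/3-y^2+|y|-\Re s},
\end{equation}
so $A[Q]=\Or(e^{-\Re s})$ for fixed $Q$. The kernel of $A$ is $\Ai(s+x+y)$, and by~\cite{FS05,TW94}
\begin{equation}
F_1(s)=\det(\Id-A),\qquad F_2(s)=\det(\Id-A^2).
\end{equation}

Only two kinds of phase function occur in our models:
\begin{equation}
S_{a,b}(u)=\int_0^u\frac{v^2\,\dx v}{(1-v/a)(1+v/b)},\qquad S_{\rm B}(u)=\frac12\Bigl(\frac u{1-u^2}-\artanh u\Bigr).
\end{equation}
Here $a,b$ range over a compact subset of $(0,\infty)$, and for $S_{\rm B}$ we set $a=b=1$. We use principal branches, with cuts along $(-\infty,-b]$ and $[a,\infty)$. Note that $S_{\rm B}'(u)=u^2/(1-u^2)^2$, so that both phases are $u^3/3+\Or(u^4)$.

\begin{lem}\label{LemDescent}
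Let $S$ be one of these phases and fix $R$ large enough. Then there is $c>0$ such that $\Re S(u)\leq-c|u|^3$ on the boundary of the triangle with vertices $0$ and $R(1\pm\I)$.
\end{lem}
\begin{proof}
The bound holds near $0$. By compactness and conjugation symmetry, it suffices to show that $\Re S<0$ on the rest of the upper half of the boundary. Write $S'(u)=u^2/P(u)$. Along $u=re^{\I\pi/4}$, the derivative of $\Re S$ has the sign of $\cos(\frac{3\pi}4-\arg P(u))$. It is therefore negative whenever $\arg P(u)\in(-\frac{3\pi}4,\frac\pi4)$.

For $S_{a,b}$ this is true for all $r>0$, since $\arg(1-u/a)\in(-\frac{3\pi}4,0)$ and $\arg(1+u/b)\in(0,\frac\pi4)$. On the vertical side, $\Re S_{a,b}=-abR+\Or(\ln R)<0$.

For $S_{\rm B}$ it is true for $r\leq1$, since $P=(1-\I r^2)^2$. If $|u|\geq1$ and $\Re u>0$, then $\Re\frac u{1-u^2}=\frac{(1-|u|^2)\Re u}{|1-u^2|^2}\leq0$ and $\Re\artanh u>0$.
\end{proof}

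By a \emph{symbol} we mean a function
\begin{equation}\label{eqSymbol}
\varphi(u)=\exp\bigl(\delta^{-3}S(u)-s\,\delta^{-1}\ell(u)+g(u)\bigr),
\end{equation}
where $S$ is one of the phases, and $\ell$ and $g$ are linear combinations of $\ln(1-u/a)$ and $\ln(1+u/b)$. The coefficients of $\ell$ are bounded and $\ell'(0)=1$. The coefficients of $g$ are bounded by a number $N\geq1$, which may be large. The reflected function
\begin{equation}
\varphi^*(u)=1/\varphi(-u)
\end{equation}
is a symbol with the same $s$ and with $a,b$ exchanged. In the Taylor series of its exponent, the even terms have changed sign and the odd terms have not.

Put $\varrho=\delta^{-1/4}$. Let $\Gamma$ be the clockwise boundary of the polygon $\{x+\I y:1\leq x\leq R/\delta,\ |y|\leq\max(x,\varrho)\}$, and define
\begin{equation}
\Ha(\varphi)=\oint_\Gamma\frac{\dx Z}{2\pi\I}\,\varphi(\delta Z)\,e_Z\otimes e_Z.
\end{equation}
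This operator is an entire function of $s$; the jump of $\varphi$ at the point where $\delta\Gamma$ crosses the cut is harmless. If $\varphi$ is single-valued around $a$, then $\int_0^\infty\dx x\,e^{-(Z+Z')x}=1/(Z+Z')$ gives
\begin{equation}\label{eqTrace}
\Tr\Ha(\varphi)^k=\oint\!\cdots\!\oint\,\prod_{i=1}^k\frac{\dx u_i}{2\pi\I}\,\frac{\varphi(u_i)}{u_i+u_{i+1}},\qquad u_{k+1}=u_1,
\end{equation}
with clockwise contours around $a$ in the right half-plane.

\begin{lem}\label{LemHankel}
Let $D=A[Z]$ and $G=A\bigl[\frac1{24}S^{(4)}(0)Z^4-\frac s2\ell''(0)Z^2\bigr]$. If $N+|s|\leq\delta^{-1/8}$ and $|\Im s|\leq1$, then
\begin{equation}
\begin{aligned}
\Ha(\varphi)&=A+\delta\,(g'(0)D+G)+\Or\bigl(\delta^2(N+|s|)^2e^{-\Re s}\bigr),\\
\Ha(\varphi^*)&=A+\delta\,(g'(0)D-G)+\Or\bigl(\delta^2(N+|s|)^2e^{-\Re s}\bigr).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
The second formula is the first one applied to $\varphi^*$. Put $Q(Z)=\frac1{24}S^{(4)}(0)Z^4-\frac s2\ell''(0)Z^2+g'(0)Z$. For $1\leq|Z|\leq2\varrho$, the exponent of $\varphi(\delta Z)$ is
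\[
Z^3/3-sZ+\delta Q(Z)+\Or\bigl(\delta^2(N+|s|)|Z|^5\bigr),
\]
and the last two terms are bounded. Hence
\begin{equation}\label{eqTaylor}
\varphi(\delta Z)=e^{Z^3/3-sZ}\Bigl(1+\delta Q(Z)+\Or\bigl(\delta^2(N+|s|)^2|Z|^8\bigr)\Bigr).
\end{equation}
By (\ref{eqNorm}) and (\ref{eqGauss}), the side $\Re Z=1$ of $\Gamma$ contributes $A+\delta A[Q]$, up to the stated error and a term $\Or(e^{-\varrho^2/2})$ from extending that side to a full line.

On the two horizontal sides, $\Re Z^3/3\leq-\frac23\varrho^2$ and $|sZ|\leq2\varrho^{3/2}$, and (\ref{eqTaylor}) applies. On the remaining sides, $|Z|\geq\varrho$ and $\delta Z$ lies on the triangle of Lemma~\ref{LemDescent}, so $\ln|\varphi(\delta Z)|\leq-c|Z|^3+C\varrho^{1/2}|Z|$. Since $\Gamma$ has length $\Or(\delta^{-1})$, these sides together contribute $\Or(e^{-\varrho^2/2})$. This is absorbed in the stated error, because $\Re s\leq\varrho^{1/2}$.
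\end{proof}

\subsection{On the determinants}
Let $K_0=A$ when $F=F_1$, and $K_0=A^2$ when $F=F_2$. Set
\begin{equation}\label{eqM}
M(s)=\sup_{\|E\|_1\leq1}|\det(\Id-K_0-E)|\leq e^{\|K_0\|_1+1}.
\end{equation}
Let $\Lambda$ be the linear functional given by the derivative of $E\mapsto\det(\Id-K_0-E)$ at $E=0$. Cauchy's inequalities for the entire function $z\mapsto\det(\Id-K_0-zE/\|E\|_1)$ show that $|\Lambda(E)|\leq M(s)\|E\|_1$ and
\begin{equation}\label{eqCauchy}
\det(\Id-K_0-E)=F(s)+\Lambda(E)+\Or\bigl(M(s)\|E\|_1^2\bigr),\qquad\|E\|_1\leq\tfrac12.
\end{equation}
For the sake of the moments we let $s$ range over the growing window
\[
W=\{s\in\C:-\tfrac14\ln(1/\delta)\leq\Re s\leq\delta^{-1/10},\ |\Im s|\leq1\},
\]
and we put $\e(s)=\delta^2M(s)\max\{e^{-\Re s/2},e^{-5\Re s}\}$. For Results~\ref{ResDistr} and~\ref{ResDens} one may take $s$ bounded and read $\e(s)$ as $\delta^2$.

\begin{prop}\label{PropDet}
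The following estimates hold uniformly for $s\in W$.

(a) If $S$ and $\ell$ are odd and $g=0$, then $\det(\Id-\Ha(\varphi))=F_1(s)+\Or(\e(s))$.

(b) Let $\varphi_j$, $|j|\leq j_0:=\lceil\delta^{-1/10}\rceil$, be symbols with common $S,\ell,s$, and with $g=g_j$ having coefficients $\Or(1+|j|)$. Let $w_j\in\C$ satisfy $\sum_jw_j=1$ and $\sum_j(1+|j|)^4|w_j|=\Or(1)$. Then
\begin{equation}\label{eqAverage}
\det\Bigl(\Id-\sum_jw_j\Ha(\varphi_j^*)\Ha(\varphi_j)\Bigr)=F_2(s)-\delta F_2'(s)\sum_jw_jg_j'(0)+\Or(\e(s)).
\end{equation}
\end{prop}
\begin{proof}
In case (a) we have $G=0$, so the claim follows from Lemma~\ref{LemHankel} and (\ref{eqCauchy}).

In case (b), multiply the two expansions of Lemma~\ref{LemHankel} and sum over $j$. The operator in (\ref{eqAverage}) becomes $A^2+E$ with
\[
E=\delta(AG-GA)+\delta(AD+DA)\sum_jw_jg_j'(0)+\Or\bigl(\delta^2(1+|s|)^4e^{-2\Re s}\bigr).
\]
In particular $E=\Or(\delta(1+|s|)^4e^{-2\Re s})$, which tends to $0$ uniformly on $W$, so (\ref{eqCauchy}) applies. The function
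\[
z\mapsto\det\bigl(\Id-(A-zG)(A+zG)\bigr)
\]
is even, since the two factors may be exchanged inside the determinant. Its derivative at $0$, which is $\Lambda(AG-GA)$, therefore vanishes. Finally, $\partial_sA=-D$ gives $\Lambda(AD+DA)=-F_2'(s)$.
\end{proof}

\subsection{On the distribution function and the density (Results~\ref{ResDistr} and~\ref{ResDens})}
In Sections~\ref{SectPNGTASEP} and~\ref{SectPASEP} we find, for each observable, a parameter $\delta$ of order $t^{-1/3}$ and an entire function $\Phi_t$ such that
\begin{equation}\label{eqGoal}
\begin{aligned}
\Pb(Y_t\leq y)&=\Phi_t(y+\tfrac12d_t)+\Or(\delta^\infty)&&\textrm{for }y\in I_t,\ y+\tfrac12d_t\in W,\\
\Phi_t(s)&=F(s)+\Or(\e(s))&&\textrm{for }s\in W.
\end{aligned}
\end{equation}
Result~\ref{ResDistr} is immediate from this. By Cauchy's estimate, the derivative of $\Phi_t-F$ is also $\Or(\delta^2)$ on bounded real intervals. Therefore
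\[
\frac{\Pb(Y_t=y)}{d_t}=\frac{F(y+\frac12d_t)-F(y-\frac12d_t)}{d_t}+\Or(\delta^2)=F'(y)+\Or(\delta^2),
\]
which is Result~\ref{ResDens}. It remains to establish (\ref{eqGoal}), and this is now a matter of identifying symbols.

\section{PNG and TASEP}\label{SectPNGTASEP}
For these models the first line of (\ref{eqGoal}) holds with no error term.

\subsection{Flat PNG}
Let $B_{\nu,T}$ be the matrix $(J_{\nu+1+i+j}(T))_{i,j\geq0}$, where $J_n$ is the Bessel function. By~\cite{BFS08}, for integers $H\geq0$,
\begin{equation}\label{eqFlatPNG}
\Pb(h_t(0)\leq H)=\det(\Id-B_{2H+1,4t})_{\ell^2(\Z_{\geq0})}.
\end{equation}

\begin{lem}\label{LemBessel}
Let $\varphi$ be the symbol with $S=S_{\rm B}$, $\ell=\artanh$, $g=0$, $\delta=(4T)^{-1/3}$ and $s=2\delta(\nu-T)$. Then $\Tr B_{\nu,T}^k=\Tr\Ha(\varphi)^k$ for all $k\geq1$.
\end{lem}
\begin{proof}
Put $f(z)=e^{T(z-1/z)/2}z^{-\nu}$ and $v_z=(z^{-i-1})_{i\geq0}$. The generating function of the $J_n$ gives $B_{\nu,T}=\oint_{|z|=2}\frac{\dx z}{2\pi\I}f(z)\,v_z\otimes v_z$. So $B_{\nu,T}$ is trace class, and
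\[
\Tr B_{\nu,T}^k=\oint\!\cdots\!\oint\,\prod_{i=1}^k\frac{\dx z_i}{2\pi\I}\,\frac{f(z_i)}{z_iz_{i+1}-1},\qquad z_{k+1}=z_1.
\]
Substitute $z=(1+u)/(1-u)$. The contour becomes a clockwise circle around $1$ in the right half-plane, and
\[
\dx z=\frac{2\,\dx u}{(1-u)^2},\qquad zz'-1=\frac{2(u+u')}{(1-u)(1-u')},\qquad f(z)=\varphi(u).
\]
The factors $2$ and $1-u_i$ cancel around the cycle, which leaves (\ref{eqTrace}).
\end{proof}

\begin{prop}
The estimates (\ref{eqGoal}) hold in case (i).
\end{prop}
\begin{proof}
Take $\nu=2H+1$ and $T=4t$ in Lemma~\ref{LemBessel}. Then $s=d_t(H-2t+\frac12)=y+\frac12d_t$, where $y$ is the value of $Y_t$ when the height equals $H$. Set $\Phi_t(s)=\det(\Id-\Ha(\varphi))$ and use (\ref{eqFlatPNG}) and Proposition~\ref{PropDet}(a).
\end{proof}

\subsection{PNG droplet}
By~\cite{PS02}, for integers $H\geq0$,
\begin{equation}
\Pb(h_t(\xi t)\leq H)=\det(\Id-B_{H,2t_\xi}^2)_{\ell^2(\Z_{\geq0})}.
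\end{equation}

\begin{prop}
The estimates (\ref{eqGoal}) hold in case (ii).
\end{prop}
\begin{proof}
Take $\nu=H$ and $T=2t_\xi$ in Lemma~\ref{LemBessel}. Then $s=d_t(H-2t_\xi)=y+\frac12d_t$. Set $\Phi_t(s)=\det(\Id-\Ha(\varphi)^2)$. Since $\varphi^*=\varphi$, Proposition~\ref{PropDet}(b) applies with the single weight $w_0=1$ and with $g_0=0$.
\end{proof}

\subsection{TASEP with alternating initial condition}
By translation invariance we may take $n=0$. Theorems~2.1 and~2.2 of~\cite{BFPS07} give $\Pb(x_0(t)\geq X)=\det(\Id-K)_{\ell^2(\{x\in\Z:x<X\})}$ with
\begin{equation}
K(x_1,x_2)=\oint\frac{\dx z}{2\pi\I}\,e^{t(1-2z)}\frac{z^{x_2}}{(1-z)^{x_1+1}},
\end{equation}
where the circle $|z-1|=\frac14$ is oriented clockwise. The rows with $x_1<0$ vanish, so this is the determinant of a finite matrix.

\begin{prop}
The estimates (\ref{eqGoal}) hold in case (iii).
\end{prop}
\begin{proof}
For $z,z'$ on the circle we have $|1-z'|<|z|$, so
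\[
\sum_{x<X}\frac{z^x}{(1-z')^{x+1}}=\Bigl(\frac z{1-z'}\Bigr)^X\frac1{z+z'-1}.
\]
Carry out these sums in $\Tr K^k$ and substitute $z=(1+u)/2$. The result is (\ref{eqTrace}) with
\[
\varphi(u)=e^{-tu}\Bigl(\frac{1+u}{1-u}\Bigr)^X.
\]
This is the symbol with $S=S_{1,1}=\artanh u-u$, $\ell=\artanh$, $g=0$, $\delta=t^{-1/3}$ and $s=\delta(t-2X)=y+\frac12d_t$. Set $\Phi_t(s)=\det(\Id-\Ha(\varphi))$ and use Proposition~\ref{PropDet}(a).
\end{proof}

\subsection{TASEP with step initial condition}\label{SectStep}
We set up this case for general $\alpha$ and general weights, so that it also serves for PASEP. In both (iv) and (v), the event $\{Y_t\leq y\}$ has the form $\{x_n(t/\gamma)\geq x\}$; in case (v) this is the event $\{h(x,t/\gamma)\geq x+2n\}$. Put $m=n+x$, and choose
\[
a=\sqrt\sigma\ \textrm{ in case (iv)},\qquad a=\tfrac12(1-\xi)\ \textrm{ in case (v)}.
\]
Let $b=1-a$ and $\delta=(ab/t)^{1/3}$. For $|j|\leq j_0$ define
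\begin{equation}
\varphi_j(u)=e^{-tu}\,\frac{(1+u/b)^{m+j}}{(1-u/a)^{n+j}},\qquad \mathcal D(w)=\det\Bigl(\Id-\sum_jw_j\Ha(\varphi_j^*)\Ha(\varphi_j)\Bigr).
\end{equation}
Since $a+b=1$, differentiation shows that
\[
\ln\varphi_j(u)=\delta^{-3}S_{a,b}(u)+(m+j-b^2t)\ln(1+u/b)-(n+j-a^2t)\ln(1-u/a).
\]
Let $s=y+\frac12d_t$ and $\kappa(u)=\ln(1+u/b)-\ln(1-u/a)$. Then $\varphi_j$ is a symbol with this value of $s$, as follows.
\begin{itemize}
\item In case (iv), $d_t=\delta/b$, $n=a^2t$ and $m-b^2t=-s/d_t+\alpha/a$. Hence $\ell(u)=b\ln(1+u/b)$ and $g_j=j\kappa+(\alpha/a)\ln(1+u/b)$.
\item In case (v), $d_t=\delta/(ab)$ and $n-a^2t=m-b^2t=-s/d_t+\alpha$. Hence $\ell=ab\,\kappa$ and $g_j=(j+\alpha)\kappa$.
\end{itemize}
For $s\in W$ and large $t$, both $n$ and $m$ exceed $j_0$. We regard $\mathcal D(w)$ as an entire function of $s$ through (\ref{eqSymbol}). In both cases $g_j'(0)=(j+\alpha)/(ab)$. So for weights as in Proposition~\ref{PropDet}(b),
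\begin{equation}\label{eqStep}
\mathcal D(w)=F_2(s)-\frac{\delta F_2'(s)}{ab}\Bigl(\alpha+\sum_jj\,w_j\Bigr)+\Or(\e(s)).
\end{equation}

To relate $\mathcal D(w)$ to $\Pb(x_n(t/\gamma)\geq m-n)$ \emph{we may assume $x=m-n\geq0$}, because both are invariant under the exchange $(n,a)\leftrightarrow(m,b)$. For $\mathcal D(w)$, the exchange swaps $\varphi_j$ and $\varphi_j^*$, and so transposes the operator. For the probability, the numbers $x_k+k$ are the rows of a Young diagram which gains boxes at rate $p$ and loses them at rate $q$. This dynamics is invariant under transposition, and the event says that the box $(n,m)$ is present.

For $x\geq0$, let $L_k^{(x)}$ be the Laguerre polynomials and
\[
\psi_k(r)=\sqrt{\tfrac{k!}{(k+x)!}}\;r^{x/2}e^{-r/2}L_k^{(x)}(r),\qquad\Pi_n=\sum_{k=0}^{n-1}\psi_k\otimes\psi_k.
\]
For TASEP, Johansson~\cite[Proposition~1.4]{Jo00} proved that
\begin{equation}\label{eqJohansson}
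\Pb(x_n(t)\geq x)=\det(\Id-\Pi_n)_{L^2((t,\infty))}.
\end{equation}

\begin{lem}\label{LemLaguerre}
For $x\geq0$ and any weights, $\det(\Id-\sum_jw_j\Pi_{n+j})_{L^2((t,\infty))}=\mathcal D(w)$.
\end{lem}
\begin{proof}
Taking residues on small counterclockwise circles gives
\[
\oint_0\frac{\dx v}{2\pi\I}\,\frac{e^{rv}(v-1)^k}{v^{x+k+1}}=\frac{k!\,r^xL_k^{(x)}(r)}{(k+x)!},\qquad
\oint_1\frac{\dx z}{2\pi\I}\,\frac{e^{-rz}z^{x+k}}{(z-1)^{k+1}}=e^{-r}L_k^{(x)}(r).
\]
Multiply the first formula at $r$ by the second at $r'$, and sum the geometric series over $0\leq k<n$. The term from the lower limit has no pole at $z=1$ and drops out. Thus $\Pi_n(r,r')$, conjugated by the function $r^{x/2}e^{r/2}$, equals
\[
\oint_0\frac{\dx v}{2\pi\I}\oint_1\frac{\dx z}{2\pi\I}\,\frac{e^{rv-r'z}}{v-z}\Bigl(\frac{v-1}{z-1}\Bigr)^n\Bigl(\frac zv\Bigr)^{n+x}.
\]
Substitute $v=b-u'$, $z=b+u$, $r=t+\lambda$ and $r'=t+\lambda'$. This gives
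\[
e^{b(\lambda-\lambda')}\oint_b\frac{\dx u'}{2\pi\I}\oint_a\frac{\dx u}{2\pi\I}\,\varphi_0^*(u')\,\varphi_0(u)\,\frac{e^{-\lambda u'-\lambda'u}}{u+u'}.
\]
Reverse both contours and deform them to $\delta\Gamma$ within the right half-plane. After a dilation of $\R_+$ by $\delta$, the double integral is the kernel of $\Ha(\varphi_0^*)\Ha(\varphi_0)$. The same computation applies to $\Pi_{n+j}$ and $\varphi_j$. The conjugations do not depend on $j$, so they leave the Fredholm series unchanged.
\end{proof}

\begin{prop}
For $q=0$, the estimates (\ref{eqGoal}) hold in cases (iv) and (v).
\end{prop}
\begin{proof}
Here $\alpha=0$ and $\gamma=1$. Take $\Phi_t=\mathcal D(w)$ with the single weight $w_0=1$, and combine (\ref{eqJohansson}), Lemma~\ref{LemLaguerre} and (\ref{eqStep}).
\end{proof}

\section{PASEP}\label{SectPASEP}
Let $0<\tau<1$. We keep the notation of Section~\ref{SectStep} and write $(\mu;\tau)_\infty=\prod_{k\geq0}(1-\mu\tau^k)$. For $x\geq0$, let $\mathcal N=\#\{k:x_k(t/\gamma)\geq x\}$, and let $\mathcal X$ be the determinantal point process on $\Z_{\geq0}$ with kernel $\int_t^\infty\dx r\,\psi_k(r)\psi_l(r)$. Borodin and Olshanski~\cite[Theorem~10.2]{BO17} proved that\footnote{They use jump rates $1$ and $\tau$, so our time $t/\gamma$ is their time $t/(1-\tau)$. The product on the left starts with the factor $1-\eta\tau^{\mathcal N}$, as it must at $t=0$, where $\mathcal N=0$ and $\mathcal X=\Z_{\geq0}$. In the introduction of their arXiv version it is printed as starting one factor later.}
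\begin{equation}\label{eqBO}
\E\,\frac1{(\eta\tau^{\mathcal N};\tau)_\infty}=\E\prod_{k\in\mathcal X}\frac1{1-\eta\tau^k},\qquad\eta\in\C\setminus\{1,\tau^{-1},\tau^{-2},\ldots\}.
\end{equation}

\begin{prop}\label{PropPASEP}
For $0<q<\frac12$, the estimates (\ref{eqGoal}) hold in cases (iv) and (v).
\end{prop}

\begin{proof}[Proof of Result~\ref{ResCrit}]
The constant subtracted from the height in case (v) is $2\alpha-1$. Omitting it translates $Y_t$ by $(\frac12-\alpha)d_t$. By Results~\ref{ResDens} and~\ref{ResMom}, this causes an error of exact order $t^{-1/3}$ in the density and in the mean, unless $\alpha=\frac12$. As $p$ increases over $(\frac12,1]$, $\alpha$ decreases continuously and strictly from $\infty$ to $0$. So $\alpha=\frac12$ has exactly one solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPASEP}]
For a function $f$ on the circle $|\mu|=\sqrt\tau$, write
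\[
\langle f\rangle=\oint_{|\mu|=\sqrt\tau}\frac{\dx\mu}{2\pi\I\mu}\,(\mu;\tau)_\infty\,f(\mu),
\]
so that $\langle1\rangle=1$. All estimates below are uniform on this circle.

\emph{Inversion.} Consider $(\mu;\tau)_\infty/(\mu\tau^k;\tau)_\infty$. For $k\geq0$ it is a polynomial with constant term $1$. For $k<0$ it is a rational function which vanishes at infinity and has all its poles inside the circle. Hence $\langle1/(\mu\tau^k;\tau)_\infty\rangle=\Id_{k\geq0}$. Taking $\eta=\mu\tau^{-n}$ in (\ref{eqBO}), we get for $x\geq0$
\begin{equation}\label{eqInversion}
\Pb(x_n(t/\gamma)\geq x)=\Pb(\mathcal N\geq n)=\Bigl\langle\E\prod_{k\in\mathcal X}\theta_{k-n}\Bigr\rangle,\qquad\theta_j=\frac1{1-\mu\tau^j}.
\end{equation}

\emph{An average of TASEP kernels.} We have $\theta_j=\Id_{j\geq0}+\Or(\tau^{|j|})$. Let $\tilde\theta_j=\theta_j$ for $|j|<j_0$, and $\tilde\theta_j=\Id_{j\geq0}$ otherwise. Since $\prod_j\max(1,|\theta_j|)$ is bounded, replacing $\theta$ by $\tilde\theta$ changes the product in (\ref{eqInversion}) by $\Or(\tau^{j_0})=\Or(\delta^\infty)$, for every configuration $\mathcal X$. Define
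\[
w_j=\tilde\theta_j-\tilde\theta_{j-1}.
\]
These weights vanish for $|j|>j_0$, sum to $1$, and are $\Or(\tau^{|j|})$. The expectation of a finite product over a determinantal process is a determinant. Exchanging the two factors of the Gram kernel of $\mathcal X$ in it, we obtain
\[
\E\prod_{k\in\mathcal X}\tilde\theta_{k-n}=\det\Bigl(\Id-\sum_{k\geq0}(1-\tilde\theta_{k-n})\,\psi_k\otimes\psi_k\Bigr)_{L^2((t,\infty))}.
\]
Since $1-\tilde\theta_{k-n}=\sum_{j>k-n}w_j$, the operator here is $\sum_jw_j\Pi_{n+j}$. By Lemma~\ref{LemLaguerre}, the first line of (\ref{eqGoal}) holds with $\Phi_t=\langle\mathcal D(w)\rangle$. It extends to $x<0$ by the symmetry of Section~\ref{SectStep}.

\emph{The mean of the weights.} In view of (\ref{eqStep}), the second line of (\ref{eqGoal}) follows once we show that
\begin{equation}\label{eqMean}
\Bigl\langle\sum_jj\,w_j\Bigr\rangle=-\alpha+\Or(\tau^{j_0}).
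\end{equation}
Indeed, $F_2'(s)=-\Lambda(AD+DA)=\Or(M(s)e^{-2\Re s})$, so the remainder is absorbed in $\e(s)$. Summation by parts gives $\sum_jjw_j=\sum_j(\Id_{j\geq0}-\tilde\theta_j)$. By the residue theorem, $\langle\theta_j\rangle=1$ for $j\geq0$, and $\langle\theta_{-k}\rangle=1-(\tau^k;\tau)_\infty$ for $k\geq1$. Thus (\ref{eqMean}) reduces to Uchimura's identity~\cite{Uch81}
\begin{equation}\label{eqUchimura}
\sum_{k\geq1}\bigl(1-(\tau^k;\tau)_\infty\bigr)=\sum_{k\geq1}\frac{\tau^k}{1-\tau^k}.
\end{equation}
To see it, choose an integer partition $\lambda$ with probability proportional to $\tau^{|\lambda|}$. The numbers of parts equal to $1,2,\ldots$ are independent geometric variables with parameters $\tau,\tau^2,\ldots$. So the left side of (\ref{eqUchimura}) is the expected largest part, and the right side is the expected number of parts. Transposition exchanges the two.
\end{proof}

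\begin{remark}
By (\ref{eqMean}), the event $\{x_n\geq m-n\}$ for PASEP behaves to this order like the same event for TASEP with $n$ and $m$ both lowered by $\alpha$. This accounts for the shift $\alpha/\sqrt\sigma$ in (iv) and for the shift $2\alpha$ in (v). The largest part of $\lambda$ also appears as a random shift in the work of Imamura, Mucciconi and Sasamoto~\cite{IMS22}.
\end{remark}

\appendix

\section{Tails and moments}\label{AppMoments}
In this appendix $s$ is real. The estimates (\ref{eqGoal}) already hold on a growing window, so it is enough to show that $M(s)$ decays on the left.

\begin{lem}\label{LemTail}
There are $C,c>0$ such that $M(s)\leq C$ for $s\geq0$, and $M(s)\leq Ce^{-c|s|^{3/2}}$ for $s\leq0$.
\end{lem}
\begin{proof}
For $s\geq-1$ use (\ref{eqM}). In general, $A$ is self-adjoint and $\|A\|\leq1$, because the kernel $\Ai(s+x+y)$ defines a unitary operator on $L^2(\R)$. Let $(f_j)$ be an orthonormal eigenbasis of $K_0$, with eigenvalues $\lambda_j\in[-1,1]$. If $\|E\|_1\leq1$, then
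\[
\|(\Id-K_0-E)f_j\|^2\leq(1-\lambda_j)^2+\e_j,\qquad\e_j=4|(f_j,Ef_j)|+\|Ef_j\|^2,
\]
and $\sum_j\e_j\leq5$. On $[-1,1)$ the function $\ln(1-\lambda)+\lambda+\lambda^2/4$ has its maximum at $0$. Therefore
\[
(1-\lambda_j)^2+\e_j\leq e^{-2\lambda_j-\lambda_j^2/2}\,(1+e^{5/2}\e_j).
\]
Hadamard's inequality now gives $M(s)\leq C\exp(-\Tr K_0-\frac14\Tr K_0^2)$. The trace $\Tr A=\frac12\int_s^\infty\dx y\,\Ai(y)$ is bounded. By the asymptotics of $\Ai$ at $-\infty$,
\[
\Tr A^2=\int_0^\infty\dx y\,y\Ai(s+y)^2\geq c|s|^{3/2},\qquad s\leq-1.
\]
This proves the bound both for $K_0=A$ and for $K_0=A^2$.
\end{proof}

\begin{proof}[Proof of Result~\ref{ResMom}]
Let $\hat\zeta$ be the point of $I_t$ nearest to $\zeta$. Then $\Pb(\hat\zeta\leq y)=F(y+\frac12d_t)$ for $y\in I_t$. Let $y_-$ and $y_+$ be the smallest and the largest $y\in I_t$ with $y+\frac12d_t\in W$. By (\ref{eqGoal}) and Lemma~\ref{LemTail}, for lattice points $y\in[y_-,y_+]$,
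\begin{equation}\label{eqDelta}
\Delta(y):=\Pb(Y_t\leq y)-\Pb(\hat\zeta\leq y)=\Or(\delta^2e^{-|y|/2})+\Or(\delta^\infty),
\end{equation}
and $\Delta(y_\pm)=\Or(\delta^\infty)$. For $y_-$ the latter uses $e^{-c(\ln(1/\delta))^{3/2}}=\Or(\delta^\infty)$. Moreover, $F(s)\leq M(s)$, and $1-F(s)=\Or(e^{-s})$ for $s\geq0$. So both $Y_t$ and $\hat\zeta$ leave $[y_-,y_+]$ with probability $\Or(\delta^\infty)$.

Every moment of $Y_t$ is bounded by a power of $t$. Indeed, a PNG height is at most the Poisson number of nucleations in the backward light cone, and the change of $x_n$ or of $h(x,\cdot)$ is at most twice a Poisson variable of mean $t/\gamma$. By the Cauchy-Schwarz inequality, truncating $Y_t$ and $\hat\zeta$ at $y_\pm$ thus changes their $k$th moments by $\Or(\delta^\infty)$. Summation by parts and (\ref{eqDelta}) give
\[
\E(Y_t^k)-\E(\hat\zeta^k)=-\sum_{y\in I_t\cap[y_-,y_+)}\bigl((y+d_t)^k-y^k\bigr)\Delta(y)+\Or(\delta^\infty)=\Or(\delta^2).
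\]
Finally,
\[
\E(\hat\zeta^k)-\E(\zeta^k)=\sum_{y\in I_t}\int_{-d_t/2}^{d_t/2}\dx u\,\bigl(y^k-(y+u)^k\bigr)F'(y+u).
\]
The functions $F'$ and $F''$ decay faster than any power, by the Painlev\'e~II formulas of~\cite{TW94,TW96}. So the integrand is $-ky^{k-1}F'(y)\,u+\Or(u^2/(1+y^2))$. The linear term integrates to zero, and the remainder sums to $\Or(d_t^2)$.
\end{proof}

\end{document}
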